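\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{hyp}{Vojta's inequality (V)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Pic{{\rm Pic}}
\def\Br{{\rm Br}}
\def\rH{{\mathrm H}}
\def\rd{\,{\mathrm d}}
\def\sH{{\mathsf H}}
\def\sN{{\mathsf N}}
\def\sQ{{\mathsf Q}}
\def\sR{{\mathsf R}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}

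\begin{document}

\title[Double coset varieties]{Mixing and rational points on double coset varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Vojta's inequality, we prove Manin's conjecture, with Peyre's constant and a power saving, for terminal invariant-theoretic quotients of flag varieties of Picard rank one by semi-simple groups acting freely in codimension one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a Fano variety over $\Q$ with terminal singularities and class group of rank one, and let $\sH$ be an anticanonical height. Manin's conjecture \cite{FMT}, as developed in \cite{BM}, \cite{Peyre} and \cite{BT}, predicts that
$$
\#\{x\in X(\Q)\setminus\cE \mid \sH(x)\le T\}\sim c\,T,\qquad T\to\infty,
$$
for a suitable \emph{thin} set $\cE$. A set is thin if it is covered by finitely many proper closed subsets and images of rational points under generically finite maps of degree $\ge2$ from irreducible varieties. The constant is expressed through a smooth open subset $X^\circ\subset X$ whose complement has codimension $\ge 2$:
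\begin{equation}\label{eqn:c}
c=\alpha(X^\circ)\,\beta(X^\circ)\,\tau\big(X^\circ(\A)^{\Br}\big).
\end{equation}
Here
\begin{itemize}
\item $\alpha(X^\circ)^{-1}$ is the divisibility of $-K_X$ in $\Pic(X^\circ)$, a group which will be infinite cyclic in this paper;
\item $\beta(X^\circ)$ is the order of $\Br(X^\circ)/\Br(\Q)$;
\item $\tau$ is Peyre's Tamagawa measure, and $X^\circ(\A)^{\Br}$ is the Brauer--Manin set.
\end{itemize}
See \cite{LS} for the role of the full Brauer group of $X^\circ$.

Much is known about Manin's conjecture for varieties with a dense orbit. It holds for flag varieties \cite{FMT}, for wonderful compactifications \cite{STT}, \cite{GMO}, and for the homogeneous spaces of \cite{GO}. Gorodnik, Takloo-Bighash and Tschinkel \cite{GTT} deduced it from multiple mixing for compactifications of $H\backslash H^r$. Very recently, Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} treated one-sided compactifications of solvable and of semi-simple groups, and a class of spherical varieties.

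Here we pass from homogeneous spaces to spaces of \emph{double} cosets, on which the ambient group no longer acts. Moduli spaces of hypersurfaces, and of linear sections of homogeneous varieties, are of this kind. Heights on such quotients were studied by Burnol, Bost and Zhang (see \cite{Maculan}). The counting problem for moduli of curves is raised in \cite{BS}. For quotients by finite groups it is tied to Malle's conjecture \cite{Yasuda}.

Let $G$ be a simply connected $\Q$-simple group, $P$ a maximal parabolic $\Q$-subgroup, and $Y=G/P$. The group need not be split; in particular, Weil restrictions from number fields are allowed. Let $H$ be a connected semi-simple $\Q$-subgroup of the adjoint group of $G$. We write $X$ for the invariant-theoretic quotient of $Y$ by $H$, with respect to $-K_Y$. Let $Y^\circ$ be the set of stable points with trivial stabilizer, and put $X^\circ=H\backslash Y^\circ$. We say that $H$ acts \emph{freely in codimension one} if
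\begin{equation}\label{eqn:free}
\operatorname{codim}_Y(Y\setminus Y^\circ)\ge 2 .
\end{equation}
In this case $X$ is a Fano variety. Choose a projective resolution $\tilde X\to X$ which is an isomorphism over $X^\circ$, such that $\tilde X\setminus X^\circ$ is a divisor $D=\sum D_\alpha$. Let $L_0$ be the pullback of $-K_X$, and write $K_{\tilde X}=-L_0+\sum\kappa_\alpha D_\alpha$. We call a $\Q$-divisor
$$
L=L_0+\sum\lambda_\alpha D_\alpha
$$
\emph{admissible} if $\lambda_\alpha\ge0$ and $\lambda_\alpha+\kappa_\alpha>0$ for all $\alpha$. Such divisors always exist, and $L_0$ is admissible when $X$ is terminal. Since $L=-K_X$ on $X^\circ$, a metrization $\cL$ of $L$ defines a measure $\tau$, and a constant $c(\cL)$ by \eqref{eqn:c}.

Our theorem depends on the following statement.

\begin{hyp}
Let $M$ be a smooth projective variety over $\Q$, $\Delta$ a divisor with simple normal crossings, $A$ an ample divisor, and $\epsilon>0$. Then all $x\in M(\Q)$ outside a proper closed subset satisfy
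$$
\sH_{K_M+\Delta}(x)\ll \sH_A(x)^{\epsilon}\prod_{p\,:\;x\in\Delta \bmod p}p .
$$
\end{hyp}

Vojta \cite{Vojta} deduced (V) from his height inequality for algebraic points of bounded degree. That inequality is discussed in \cite[Appendix A]{TTT}, and its case of rational points is used there as a theorem in the treatment of semi-simple groups. We have not verified it, and we keep (V) as an explicit hypothesis.

\begin{theo}\label{thm:main}
Assume {\rm (V)}. Suppose that $H$ acts on $G/P$ freely in codimension one. Let $\cL$ be an admissible divisor with a smooth adelic metrization. Then there are a thin set $\cE$ and $\delta>0$ such that
$$
\#\{x\in X^\circ(\Q)\setminus\cE\mid \sH_{\cL}(x)\le T\}=c(\cL)\,T+O(T^{1-\delta}),
$$
and $0<c(\cL)<\infty$. In particular, if $X$ has terminal singularities, then it satisfies Manin's conjecture, with Peyre's constant and a power saving.
\end{theo}

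We do not require $G$ to be large compared to $H$. Strictly semistable points are allowed, and so are arbitrary stabilizers in codimension two. The theorem does not cover flag varieties of higher Picard rank, nor the anticanonical height on quotients which are not terminal.

Rational points of $X^\circ$ lift to infinitely many twisted forms of $Y$. We count them on each form by mixing, with an error term which is polynomial in the complexity of the form. This step is unconditional. It uses the thickening argument of Margulis and Eskin--McMullen \cite{EM}; for a fixed flag variety see \cite{MS}. We then add up over the forms and over all their integral structures, a variant of Bhargava's averaging \cite{Bhargava}. Vojta's inequality shows that few points require a complexity larger than a small power of the height. It loses a factor $T^\epsilon$, but this loss is harmless, because the count in the remaining range is effective.

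\

{\bf Organization of the paper.}
Section~\ref{sect:geometry} describes the twisted forms and the constant. In Section~\ref{sect:heights} we derive a general upper bound from (V). In Section~\ref{sect:degenerate} we apply it to points of large complexity. Section~\ref{sect:mixing} contains the uniform count on flag varieties. Theorem~\ref{thm:main} is proved in Section~\ref{sect:count}.

\section{Geometric background}
\label{sect:geometry}

We assume \eqref{eqn:free} throughout. The quotient map $\pi\colon Y^\circ\to X^\circ$ is an $H$-torsor.

\begin{lem}\label{lem:pic}
The complement of $X^\circ$ in $X$ has codimension $\ge2$, and $-K_X$ is an ample $\Q$-Cartier divisor. The group $\Pic(X^\circ)$ embeds into $\Pic(Y)\simeq\Z$, and
$$
\alpha(X^\circ)\beta(X^\circ)=\alpha(Y)\cdot\#\Pic(H).
$$
\end{lem}

\begin{proof}
Since $X$ is normal, a prime divisor in $X\setminus X^\circ$ would be Cartier at its generic point. Its preimage would contain a divisor in $Y\setminus Y^\circ$, contrary to \eqref{eqn:free}. We have $\pi^*K_{X^\circ}=K_{Y^\circ}$, and a multiple of $-K_Y$ descends to an ample bundle on $X$. By \cite[Proposition 6.10]{Sansuc}, the sequence
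$$
0\to\Pic(X^\circ)\to\Pic(Y^\circ)\to\Pic(H)\to\Br(X^\circ)\to\Br(Y^\circ)
$$
is exact. By purity, $\Pic(Y^\circ)=\Pic(Y)$ and $\Br(Y^\circ)=\Br(Y)$. The latter group is $\Br(\Q)$, as $Y$ is rational. Hence $\#\Pic(H)=[\Pic(Y):\Pic(X^\circ)]\,\beta(X^\circ)$.
\end{proof}

A class $\sigma\in\rH^1(\Q,H)$ defines an inner form $H_\sigma$ and an $H_\sigma$-torsor $\pi_\sigma\colon Y^\circ_\sigma\to X^\circ$. Let $\tau(H_\sigma)$ denote the Tamagawa number.

\begin{lem}\label{lem:brauer}
For $x\in X^\circ(\A)$, the sum of $\tau(H_\sigma)$ over all $\sigma$ with $x\in\pi_\sigma(Y_\sigma^\circ(\A))$ equals $\#\Pic(H)$ if $x\in X^\circ(\A)^{\Br}$, and is zero otherwise.
\end{lem}

\begin{proof}
By Lang's theorem, the fiber over $x$ gives a class in $\bigoplus_v\rH^1(\Q_v,H)$. It comes from a global class exactly when its image in the dual of $\Pic(H)$ vanishes \cite{Kottwitz1}. This means that $x$ is orthogonal to the image of $\Pic(H)$ in $\Br(X^\circ)$, see \cite{CTX}, \cite{BD}. That image generates $\Br(X^\circ)$ modulo constants. If $\sigma$ is one global class with the given localizations, then the number of such classes is the order of
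$$
\ker\Big(\rH^1(\Q,H_\sigma)\to\prod_v\rH^1(\Q_v,H_\sigma)\Big).
$$
By the formula for Tamagawa numbers \cite{Sansuc}, \cite{Kottwitz2}, this order is $\#\Pic(H)/\tau(H_\sigma)$.
\end{proof}

We now put all twists into one family. Fix a basis of the Lie algebra $\fg$ of $G$, so that $H\subset\SL_n$ with $n=\dim G$. Put
$$
Z=\GL_n/H,\qquad \cY=\GL_n\times^HY,\qquad \cY^\circ=\GL_n\times^HY^\circ .
$$
The variety $Z$ is affine, and $\cY\to Z$ is smooth and projective. A point $z\in Z(\Q)$ defines a Lie bracket on $\Q^n$. The corresponding simply connected group $G_z$ is an inner form of $G$. The fiber $Y_z$ is a variety of parabolic subalgebras of $\Q^n$, and we regard it as a subvariety of a Grassmannian. We have
\begin{equation}\label{eqn:orbits}
Z(\Q)=\bigsqcup_\sigma\GL_n(\Q)/H_\sigma(\Q),
\end{equation}
and $Y_z\simeq Y_\sigma$ for $z$ in the orbit labeled by $\sigma$.

On the other hand, $\cY^\circ\to X^\circ$ is the bundle of bases of the vector bundle
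$$
\cW=H\backslash(Y^\circ\times\fg).
$$
Note that $\det\cW$ and $\pi^*\cW$ are trivial. After further blowups in the boundary we may assume that $\cW$ extends to a vector bundle on $\tilde X$. Pullbacks of admissible divisors are admissible.

\begin{exam}
Let $H=\PGL_2$, and let $V$ be the space of binary forms of odd degree $d$, with its invariant symplectic form. Let $Y$ be the variety of isotropic subspaces of $V$ of odd dimension $k$. We claim that \eqref{eqn:free} holds and $X$ is terminal if $k=1$ and $d\ge9$, or if $k\ge 3$ and $d\ge16k+7$.

All weights of $\bigwedge^kV$ are odd, so semistable points are stable. On Schubert cells of codimension $\le2$ the lowest Pl\"ucker weight is at most $8-k(d+1-k)<0$. Hence the unstable locus has codimension $\ge2$.

Suppose that $g\in H$ has order $e\ge2$ and fixes a stable subspace $S$. Then $e\le d$, since otherwise $S$ is spanned by monomials. Recall that the age of an operator with eigenvalues $\exp(2\pi i a_j)$, $0\le a_j<1$, is $\sum a_j$. For an eigenvalue $s$ of $g$ on $S$, the age of $s^{-1}g$ on $V$ is at least
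$$
\Big\lfloor\frac{d+1}{e}\Big\rfloor\frac{e-1}2\ge\frac{d+1}8 .
$$
The left side exceeds $2$ for $d\ge9$, and for $k=1$ it bounds the age on the tangent space of $Y$. In general this tangent space contains $\operatorname{Hom}(S,S^\perp/S)$, on which the age is at least $k((d+1)/8-2k)$. Thus the age exceeds $2$ in both cases, while it equals $1$ on the Lie algebra of $H$. On the normal space to the orbit it therefore exceeds $1$. This gives \eqref{eqn:free}, and $X$ is terminal by the Reid--Tai criterion.
\end{exam}

\section{Heights and tangent lattices}
\label{sect:heights}

All metrics on vector bundles are smooth adelic metrics, defined on an extension to some compactification. The fiber at a rational point is then a Euclidean lattice. Subspaces and quotients carry the induced structures, and we put $\deg=-\log(\mathrm{covolume})$. For the tangent bundle of a smooth projective variety $M$ we have
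$$
\deg\cT_xM=\log\sH_{-K_M}(x)+O(1).
$$

We will need some standard polynomial bounds. For a quasi-projective variety $M$, choose a projective model over $\Z$ with an effective Cartier divisor cutting out the boundary. Let $|w|_v\ge1$ be the associated local height of $w\in M(\Q_v)$. For $w\in M(\A)$ we call $|w|=\prod_v|w|_v$ the \emph{size} of $w$. On rational points of an affine variety, size and height bound each other polynomially. Call a collection of functions on the sets $M(\Q_v)$ \emph{moderate} if they are bounded by $c_v|w|_v^C$, with $c_v=1$ for almost all $v$. The Nullstellensatz, applied on a finite affine cover, gives the following facts.
\begin{itemize}
\item The size of the image of $w$ under a morphism is moderate. So is the size of any preimage under a proper morphism.
\item The norm at $w$ of a polynomial map between vector bundles is moderate.
\item On an open ball about $w$ of moderate inverse radius, local heights and metrics are constant if $v$ is finite. They have moderate Lipschitz constants if $v$ is real.
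\item For a smooth projective family over $M$, the local Tamagawa volume of the fiber at $w$ is $O(|w|_v^C)$, uniformly in $v$.
\end{itemize}

Hypothesis (V) enters the proof of Theorem~\ref{thm:main} only through the next result.

\begin{prop}\label{prop:upper}
Assume {\rm (V)}. Let $M$ be a smooth projective variety over $\Q$, $A$ an ample divisor, and $\epsilon>0$. There is a dense open subset $M^\circ$ such that, for all $B,T\ge1$,
$$
\#\{x\in M^\circ(\Q)\mid \sH_A(x)\le T,\ \sH_{-K_M}(x)\le B\}\ll BT^\epsilon .
$$
\end{prop}

We do not claim this bound as new, and include a proof for lack of a reference. McKinnon \cite{McKinnon} derived a bound of this type for K3 surfaces from Vojta's conjecture. Our argument uses fiber powers, as in \cite{CHM}, and Peyre's slopes of tangent lattices \cite{Peyre2}. Foliations play a similar role over function fields in \cite{LRT}.

In the rest of this section $T$ runs through a sequence tending to infinity, and we pass to subsequences freely. Rational points depend on $T$ and have height $T^{O(1)}$. Such a sequence $x$ is \emph{generic} in an irreducible closed set $M'\subset M$ if it lies in $M'$ and eventually leaves every proper closed subset defined over $\Q$. Every sequence has a subsequence which is generic in some $M'$; we call $M'$ its \emph{closure}. Applying (V), with $\Delta=0$, to a resolution of $M'$, we see that the subspace $\cT_xM'\subset\cT_xM$ satisfies
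\begin{equation}\label{eqn:nonneg}
\deg\cT_xM'\ge-o(\log T).
\end{equation}

\begin{lem}\label{lem:slopes}
Assume {\rm (V)}. If $x$ is generic in $M$, then all subspaces $F\subset\cT_xM$ satisfy $\deg F\le\deg\cT_xM+o(\log T)$.
\end{lem}

\begin{proof}
By \eqref{eqn:nonneg} we may assume that $\deg F\ge0$. Then $(x,F)$ is a point of height $T^{O(1)}$ on a Grassmann bundle over $M$. Let $M'$ be a resolution of its closure. For a divisor $E$ on $M'$, or on a higher model, put
$$
\xi(E)=\lim\ \frac{\log\sH_E(x,F)}{\log T}.
$$
This depends only on the numerical class of $E$, and is nonnegative for effective $E$. Averaging over Galois conjugates extends $\xi$ to geometric divisors. By \cite{BDPP}, it is a movable curve class. The tangent sheaf $\cT$ of $M'$ maps generically onto the universal quotient bundle, whose fiber is $\cT_xM/F$. It therefore suffices to show that all Harder--Narasimhan slopes of $\cT$ with respect to $\xi$ are nonnegative.

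Suppose not. Let $\cF\subset\cT$ be the part with positive slopes, and put $N=\det(\cT/\cF)$. Then $\xi(N)<0$. By the theorem of Campana and P\u aun \cite{CP}, the positive part of the Harder--Narasimhan filtration is a foliation with algebraic leaves. It is defined over $\Q$, so it is tangent to the fibers of a dominant rational map $g\colon M'\dashrightarrow M''$ over $\Q$. The foliation is given by a differential form with values in $N$. Pulling back this form shows that $\xi(N)$ can only decrease on a higher model.

By \cite{ADK} we may thus assume that $g\colon(M',\Delta')\to(M'',\Delta)$ is a toroidal morphism of smooth projective varieties with simple normal crossings boundaries. Put $E=(g^{-1}\Delta)_{\rm red}$. The sheaf $g^*\Omega^1(\log\Delta)$ is a subbundle of $\Omega^1(\log\Delta')$. So the pullback of a logarithmic volume form has simple poles along $E$, and no other zeros or poles in codimension one. Hence
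$$
-N=g^*(K_{M''}+\Delta)-E,\qquad \xi\big(g^*(K_{M''}+\Delta)\big)>\xi(E).
$$
But the product of the primes at which $g(x,F)$ meets $\Delta$ is $O(\sH_E(x,F))$. This contradicts (V) on $M''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $M\subset\mathbf P^r$ have dimension $d\ge1$, and suppose that the statement fails. There are only countably many closed subsets over $\Q$. We thus find sets $S$ of points with $\sH_A\le T$ and $\sH_{-K_M}\le B$, such that $\#S\ge BT^\epsilon$ and every sequence chosen from these sets is generic in $M$. Necessarily $T\to\infty$ and $B\le T^{O(1)}$.

Put $\eta=\epsilon/4d$, and call a tangent vector \emph{short} if it is a nonzero lattice vector of length $\le T^\eta$. By Lemma~\ref{lem:slopes} and Minkowski's theorems, for $x\in S$ there are at most $BT^{\epsilon/4+o(1)}$ short vectors in $\cT_xM$. Each has length at least $B^{-1}T^{-o(1)}$. Choose a prime $q\asymp BT^{\epsilon/2}$; it divides no short vector.

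Let $\ell$ be a random linear form on $\F_q^{r+1}$. It vanishes at $x$ with probability $1/q$. Given this, its differential is a uniformly distributed linear form on $\cT_xM/q$. With probability $1-o(1)$ this differential vanishes on no short vector. Hence, for some $\ell$, there are at least $T^{\epsilon/3}$ points of $S$ with both properties. We may also assume that $q\nmid x_0$ for all of them, in primitive coordinates.

Lift $\ell$ to an integral form with coefficients $O(q)$, put $u=\ell/q$, and replace each of these points by
$$
(x,t,u)\in M\times\mathbf P^1\times\mathbf P^{r+1},\qquad t=u(x)/x_0 .
$$
We obtain a set $S'$ on the graph $\Gamma$ defined by the last equation, on which $u$ is constant. Note that $t$ is integral at $q$. So, if $(v,t',0)$ is a lattice vector tangent to $\Gamma$ at a point of $S'$, then the differential of $\ell$ vanishes on $v$ modulo $q$. Thus every nonzero vector of this form has length $\gg T^\eta$.

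Fix $N$. We choose $y_1,\dots,y_N\in S'$ successively, so that the closures $M_i$ of $(y_1,\dots,y_i)$ have strictly increasing dimensions. To choose $y_i$, we must eventually avoid each of countably many varieties generically finite over $M_{i-1}$. Each of them excludes boundedly many points, and $\#S'\to\infty$, so a diagonal choice works.

For $i\ge2$, the map of tangent spaces $\cT M_i\to\cT M_{i-1}$ at our points is surjective. Its kernel is nonzero, and consists of vectors $(v,t',0)$ tangent to $\Gamma$ at $y_i$. Therefore
$$
\deg\cT M_i\le\deg\cT M_{i-1}-\eta\log T+O(1).
$$
Also $\deg\cT M_1\le C\log T$, with $C$ independent of $N$. For large $N$ this contradicts \eqref{eqn:nonneg} for $M_N$.
\end{proof}

\section{Degenerate points}
\label{sect:degenerate}

From now on $\sH=\sH_{\cL}$. For $x\in X^\circ(\Q)$ let $\Lambda_x$ be the lattice in $\cW_x$, and let $\nu_1\le\dots\le\nu_n$ be its successive minima. A point can degenerate in two ways: it can be adelically close to $D$, or its lattice can be skew. We show that both are rare.

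\begin{prop}\label{prop:degenerate}
Assume {\rm (V)}. For every $\theta>0$ there are a thin set $\cE$ and $\eta>0$ such that
$$
\#\{x\in X^\circ(\Q)\setminus\cE\mid \sH(x)\le T,\ \ \sH_D(x)(\nu_n/\nu_1)^2\ge T^\theta\}\ll T^{1-\eta}.
$$
\end{prop}

\begin{proof}
Since $L$ is big, all heights of $x$ are $\le T^{O(1)}$ outside a proper closed subset. By admissibility,
$$
\sH_{-K_{\tilde X}}(x)\ll\sH(x)\,\sH_D(x)^{-c}
$$
for some $c>0$. For any fixed $\theta_0>0$, Proposition~\ref{prop:upper} thus takes care of the points with $\sH_D(x)\ge T^{\theta_0}$.

Put $\theta_1=\theta/4n$, and let $\theta_0$ be small compared to $\theta_1$. Each remaining point has $\nu_{k+1}/\nu_k\ge T^{\theta_1}$ for some $k$. Fix $k$, and let $F\subset\Lambda_x$ be the subspace spanned by the first $k$ minimal vectors. Then
\begin{equation}\label{eqn:hom}
\text{all nonzero vectors of }\operatorname{Hom}(F,\Lambda_x/F)\text{ have length}\gg T^{\theta_1}.
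\end{equation}
Moreover,
$$
\deg F-\frac kn\deg\Lambda_x=\frac1n\sum_{i\le k<j}\log(\nu_j/\nu_i)+O(1).
$$
As $\det\cW$ is trivial on $X^\circ$, we have $\deg\Lambda_x=O(1+\theta_0\log T)$. Hence, for large $T$,
\begin{equation}\label{eqn:degF}
\deg F\ge\frac{\theta_1}{2n}\log T.
\end{equation}
In particular, $(x,F)$ has height $T^{O(1)}$ on the Grassmann bundle of $\cW$.

We prove the required bound for the pairs $(x,F)$ lying on a given irreducible closed subset $M$ of this bundle. By Noetherian induction we may discard proper closed subsets of $M$. If $M\to\tilde X$ is not dominant, or is generically finite of degree $\ge2$, we add the image of $M(\Q)$ to $\cE$. Otherwise we replace $M$ by a resolution. By Proposition~\ref{prop:upper}, it suffices to show that
\begin{equation}\label{eqn:saving}
\sH_{-K_M}(x,F)\ll T^{1-c}
\end{equation}
for some $c>0$, outside a proper closed subset.

Suppose that $\dim M>\dim X$. At a general point the map $\cT M\to\cT\tilde X$ is surjective. Its kernel is nonzero and embeds into $\operatorname{Hom}(F,\Lambda_x/F)$. By \eqref{eqn:hom},
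$$
\deg\cT_{(x,F)}M\le\deg\cT_x\tilde X-\theta_1\log T+O(1),
$$
which gives \eqref{eqn:saving}.

Suppose that $M\to\tilde X$ is birational. Then $K_M+L$ is represented by an effective divisor $E$, whose support is the union of all exceptional divisors of $M\to X$. The universal subbundle $\cF$ is a subbundle of $\cW$ on an open subset of $X^\circ$ with complement of codimension $\ge 2$. Since $\pi^*\cW$ is trivial, $\pi^*(\det\cF)^{-1}$ has a nonzero section. By Lemma~\ref{lem:pic}, the class of $\det\cF$ on $M$ is $-bL_0$ plus an exceptional divisor, with $b\ge0$. Thus, away from $E$,
$$
\deg F\le C\log\sH_E(x,F)+O(1).
$$
Now \eqref{eqn:saving} follows from \eqref{eqn:degF}, since $-K_M=L-E$.
\end{proof}

\section{Uniform mixing}
\label{sect:mixing}

This section does not use (V). Let $R\ge2$, and let $z\in Z(\Q)$ have size $|z|\le R$. We write $a\preccurlyeq b$ if $|a|\ll R^Cb$, with constants independent of $z$ and $R$. Let $m_z\preccurlyeq1$ be the product of the primes with $|z|_p>1$ and of a fixed finite set of primes. We choose this set so that all our constructions have good reduction away from $m_z$.

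For $g\in\GL_n(\A)$ and a subspace $F\subset\Q^n$ with basis $e_1,\dots,e_k$, put
$$
\sH_0(gF)=\prod_v\|g_v(e_1\wedge\dots\wedge e_k)\|_v .
$$
The group $G_z$ acts through the adjoint representation. The restriction of $\sH_0$ to $Y_z$ is an anticanonical height; let $\tau_z$ be its Tamagawa measure. By the bounds of Section~\ref{sect:heights}, $\tau_z(Y_z(\A))\preccurlyeq1$.

A function on $Y_z(\A)$ has \emph{complexity} $\le R$ if it is bounded by $R$, is $R$-Lipschitz in the real variable, and depends on the finite variables only modulo an integer $\le R$. Distances and reductions refer to the Grassmannian.

\begin{thm}\label{thm:flag}
There are $C,\delta>0$ with the following property. If $|z|\le R$, $\rho>0$, and $f,\rho,\rho^{-1}$ have complexity $\le R$, then for $T\ge1$,
$$
\sum_{\substack{y\in Y_z(\Q)\\ \rho(y)\sH_0(y)\le T}}f(y)=\alpha(Y)\,T\int_{Y_z(\A)}f\rho^{-1}\rd\tau_z+O(R^CT^{1-\delta}).
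$$
\end{thm}

If $Y_z(\Q)$ is empty, then so is $Y_z(\A)$, by \cite{Harder}. So assume that $Y_z$ has a rational point $\fp$. In the rest of this section we write $G$ for $G_z$ and $P$ for the stabilizer of $\fp$. No bound on the height of $\fp$ is assumed. For a parabolic subgroup $Q$, let $\delta_Q$ be the determinant of its adjoint representation. Put $P^1=\{p\in P(\A)\mid|\delta_P(p)|=1\}$, and let $\mathrm dp$ be the invariant probability measure on $P^1/P(\Q)$. The map $g\mapsto(g\fp,\sH_0(g\fp))$ identifies
$$
G(\A)/P^1=Y_z(\A)\times\R_{>0}.
$$
All parabolic subgroups of $G$ have Tamagawa number one, since their Levi factors are extensions of quasi-trivial tori by simply connected groups. Weil's integration formula \cite{Weil} therefore reads
\begin{multline}\label{eqn:unfold}
\int_{G(\A)/G(\Q)}\phi(g)\sum_{y\in Y_z(\Q)}\Psi\big(gy,\sH_0(gy)\big)\rd g\\
=\alpha(Y)\int\Psi(y,h)\Big(\int_{P^1/P(\Q)}\phi(g_{y,h}\,p)\rd p\Big)\rd\tau_z(y)\rd h ,
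\end{multline}
where $g_{y,h}$ is any representative of $(y,h)$. The factor $\alpha(Y)$ appears because $\delta_P$ is the $\alpha(Y)^{-1}$-th power of a generator of the group of rational characters of $P$.

We first show that the periods at height one do not escape to infinity, uniformly in $z$. Let $\nu(g)$ be the minimum of $\sH_0(gF)$ over all lines $F\subset\Q^n$.

\begin{lem}\label{lem:cusp}
There is $\eta>0$ such that, for $g\in G(\A)$ with $\sH_0(g\fp)=1$ and for $0<s<1$, the set $\{p\in P^1/P(\Q)\mid\nu(gp)<s\}$ has measure $\preccurlyeq s^\eta$.
\end{lem}

\begin{proof}
The subalgebra $\fp$ defines a $P$-stable filtration of $\Q^n$. Let $M$ be the Levi quotient of $P$, and $M^1$ the identity component of the kernel of $\delta_P$ on $M$. The center of $M^1$ is anisotropic, and the split center of $M$ acts by scalars on each graded piece.

Let $u$ be a nonzero rational vector in a graded piece. We claim that there are a parabolic $\Q$-subgroup $Q\subset P$, a $Q$-stable subspace $W$ containing $u$, and a homogeneous polynomial $f$ on $W$ of degree $k>0$, with $f(u)\ne0$, which transforms under $Q$ by a character
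$$
\delta_P^{\,b}\prod_i\delta_{Q_i}^{\,b_i},\qquad b\in\Z,\quad b_i\in\Z_{\ge0}.
$$
Here $Q_i$ runs over the maximal proper parabolic $\Q$-subgroups of $P$ containing $Q$.

If $u$ is semistable for $M^1$, take $Q=P$ and a power of an invariant of $M^1$. Otherwise Kempf \cite{Kempf} provides an optimal destabilizing cocharacter defined over $\Q$. It lies in the derived group of $M$. Let $Q$ be its parabolic, and $W$ the smallest step of its filtration containing $u$. By \cite[Proposition 1.12]{RR}, the leading term of $u$ is detected by a semi-invariant. Its character on $Q\cap M^1$ is a positive multiple of the dual of this dominant cocharacter. A power of this semi-invariant has the required form, which proves the claim.

Only finitely many geometric types of $(Q,W,k,b,b_i)$ are needed, independently of $z$. For each type, the polynomials $f$ correspond to a finite-dimensional space of equivariant maps between homogeneous bundles on a flag variety. We may take $f$ from a fixed basis of this space. By twisting, these basis elements become maps of bundles on a variety proper over $Z$. So the product of their local norms is $\preccurlyeq1$ at every adelic point above $z$.

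Now suppose that $\nu(gp)<s$. Apply the claim to the leading term $u$ of a vector realizing the minimum. As $\sH_0(gp\fp)=1$, the product formula for $f(u)$ gives
$$
\prod_i\sH_0(gp\,\fq_i)^{b_i}\preccurlyeq s^k,
$$
where $\fq_i$ is the Lie algebra of $Q_i$. If all $b_i$ vanish, then $s^{-1}\preccurlyeq1$ and the lemma is trivial. Otherwise $\sH_0(gp\,\fq_i)\preccurlyeq s^\eta$ for some $i$.

Finally, $\fq\mapsto\sH_0(g\fq)$ is an anticanonical height on the flag variety $P/Q_i$. Its Tamagawa volume is $\preccurlyeq1$, being the volume of the fiber at $g\fp$ of a smooth projective family over $\cY$. Apply the analogue of \eqref{eqn:unfold} for $Q_i\subset P$, with $\phi=1$. It shows that the mean number of rational $\fq$ with $\sH_0(gp\,\fq)\le t$ is $\preccurlyeq t$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
We may assume that $f\ge0$. We may also assume that $R$ is less than a small fixed power of $T$, since otherwise both sides are $\preccurlyeq1$.

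The group $\GL_n(\R)$ has finitely many orbits on $Z(\R)$. Consider the least size of a matrix moving a point to the base point of its orbit. This is a locally bounded semialgebraic function, so it grows polynomially. Hence $G(\R)$ is identified with one of finitely many Lie groups, with distortion $\preccurlyeq1$.

Let $m\preccurlyeq1$ be divisible by $m_z$ and by the moduli of $f$ and $\rho$. Let $K\subset G(\A_f)$ be the preimage of the principal congruence subgroup of level $m$ in $\GL_n(\hat\Z)$. The inverse of its volume is $\preccurlyeq1$. For small $\epsilon$, choose a smooth $K$-invariant function $\varphi_\epsilon\ge0$ on $G(\A)$ of integral one, with derivatives of bounded order $\preccurlyeq\epsilon^{-C}$. We take it to be supported in the product of $K$ with the $\epsilon$-ball in $G(\R)$. Put
$$
\phi_{\epsilon,g'}(g)=\sum_{\gamma\in G(\Q)}\varphi_\epsilon(g\gamma g'^{-1}),\qquad\phi_\epsilon=\phi_{\epsilon,1}.
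$$
If $\nu(g')\ge s$, this sum has $O(s^{-C})$ nonzero terms. Indeed, their ratios give automorphisms of bounded norm of a unimodular lattice with first minimum $\ge s$.

The representation of $G(\R)$ on the functions of mean zero in $\mathsf L^2(G(\A)/G(\Q))$ has a spectral gap depending only on $\dim G$. More precisely, its smooth matrix coefficients decay at a uniform polynomial rate, in terms of archimedean Sobolev norms. See \cite{BuS}, \cite{Clozel}, and \cite[Section 4]{EMMV} for the uniformity.

Let $y\in Y_z(\A)$ and $h\ge T^{1/2}$. Let $a\in G(\R)$ be the element of the grading one-parameter subgroup of $y_\infty$ whose determinant on $y_\infty$ is $h$. We write $g_{y,h}=ag$, so that $\sH_0(g\fp)=1$. If $\nu(gp)\ge s$, then mixing for $\phi_\epsilon$ and $\phi_{s,gp}$ gives
\begin{equation}\label{eqn:mix}
\int_{G(\A)}\varphi_s(u)\,\phi_\epsilon(augp)\rd u-1\preccurlyeq(\epsilon s)^{-C}T^{-\delta_0}.
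\end{equation}
We integrate over $p$. By Lemma~\ref{lem:cusp}, the points with $\nu(gp)<s$ contribute $\preccurlyeq\epsilon^{-C}s^\eta$.

Next we remove $u$. Its finite component commutes with $a$ and preserves $\phi_\epsilon$. Its real component factors as $u^-u^+$. Here $g^{-1}u^+g\in P^1$, and $u^-$ lies in the opposite parabolic subgroup, at distance $\preccurlyeq s$ from the identity. The factor $u^+$ is absorbed by the integral over $p$. The element $au^-a^{-1}$ is still at distance $\preccurlyeq s$ from the identity. Taking for $s$ a small negative power of $T$, we deduce from \eqref{eqn:mix} that
$$
\int_{P^1/P(\Q)}\phi_\epsilon(g_{y,h}\,p)\rd p-1\preccurlyeq\epsilon^{-C}T^{-\delta_1}.
$$

Apply \eqref{eqn:unfold} with $\phi=\phi_\epsilon$ and $\Psi(y,h)=f(y)\mathbf 1_{h\rho(y)\le T}$, estimating the range $h<T^{1/2}$ trivially. We find that the average of the sum in the theorem, over translates by $g$ weighted with $\varphi_\epsilon$, differs from the main term by $\preccurlyeq\epsilon^{-C}T^{1-\delta_2}$. The sum itself lies between two such averages, in which $f$ and $T$ are replaced by $\max(0,f\pm R^C\epsilon)$ and $(1\pm R^C\epsilon)T$. It remains to take for $\epsilon$ a small negative power of $T$.
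\end{proof}

\begin{coro}\label{coro:sieve}
Fix a number field $k$ and $\kappa<1$. Let $m\preccurlyeq1$ be a multiple of $m_z$. For each prime $p\nmid m$ which splits completely in $k$, let $\Omega_p\subset Y_z(\F_p)$ have density at most $\kappa$. Then the number of $y\in Y_z(\Q)$ with $\sH_0(y)\le T$ which reduce into all $\Omega_p$ is $O(R^CT^{1-\delta})$. The exponents $C,\delta>0$ depend only on those in Theorem~\ref{thm:flag}.
\end{coro}

\begin{proof}
Let $B=T^{\delta_0}$, with $\delta_0$ small. We may assume that $R\le B$ and that $T$ is large. There are $J\gg B/\log B$ such primes in $[B,2B]$. Let $\omega_p$ be the density of $\Omega_p$, and put
$$
S(y)=\sum_{p}\big(\mathbf 1_{\Omega_p}(y)-\omega_p\big).
$$
With respect to $\tau_z$, the reductions modulo these primes are independent and uniform. Expanding the square and applying Theorem~\ref{thm:flag}, we get
$$
\sum_{\sH_0(y)\le T}S(y)^2\preccurlyeq JT.
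$$
For the points in question, $S(y)\ge(1-\kappa)J$.
\end{proof}

\section{Counting rational points}
\label{sect:count}

We assume (V) and return to the original meaning of $G$ and $P$. We keep the notation $\preccurlyeq$. For $y\in Y_z^\circ(\Q)$, let $b(y)$ be the product of the primes $p\nmid m_z$ at which $y$ reduces into $Y_z\setminus Y_z^\circ$.

\begin{lem}\label{lem:gcd}
For every $\theta>0$ there is $\delta>0$ such that, for $|z|\le R$,
$$
\#\{y\in Y^\circ_z(\Q)\mid\sH_0(y)\le T,\ b(y)>T^\theta\}\preccurlyeq T^{1-\delta}.
$$
\end{lem}

\begin{proof}
We may assume that $R\le T$. By Noetherian induction, it suffices to treat all $z$ in some dense open subset $Z'$ of a given irreducible closed subset of $Z$. Take $Z'$ smooth and affine. Choose a smooth projective compactification of $\cY|_{Z'}$. Let $M$ be a higher smooth model, on which the ideal of the closure of $(\cY\setminus\cY^\circ)|_{Z'}$ becomes principal.

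By \eqref{eqn:free} the resulting divisor is exceptional, so all its components have positive discrepancy. Outside a proper closed subset we thus have
$$
\sH_{-K_M}(y)\preccurlyeq\sH_0(y)\,b(y)^{-c},
$$
with $c>0$. Proposition~\ref{prop:upper} gives the bound outside a proper closed subset of $\cY|_{Z'}$. After shrinking $Z'$, this subset contains no fiber. Its reduction has density $O(1/p)$ in $Y_z(\F_p)$ for all $p$ not dividing some integer $\preccurlyeq1$. Now apply Corollary~\ref{coro:sieve}.
\end{proof}

We count each $x\in X^\circ(\Q)$ together with the reduced bases of $\Lambda_x$. Let $\mathfrak S$ be a Siegel set of positive definite $n\times n$ matrices which contains a fundamental domain for $\GL_n(\Z)$. Divide the function $\max(0,1-\operatorname{dist}(\cdot,\mathfrak S))$ by the sum of its $\GL_n(\Z)$-translates. By Siegel's finiteness property, the result $\psi$ is Lipschitz for the invariant metric. It is supported in a Siegel set, and its translates sum to one.

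A point $w\in\cY^\circ(\A)$ consists of $x\in X^\circ(\A)$ and a basis of each $\cW_{x_v}$. Let $\sQ$ be the Gram matrix of the real basis. Put $\Phi(w)=\psi(\sQ)$ if every $w_p$ is a basis of the lattice in $\cW_{x_p}$, and $\Phi(w)=0$ otherwise. Then
\begin{equation}\label{eqn:unity}
\sum_{\gamma\in\GL_n(\Q)}\Phi(\gamma w)=1 .
\end{equation}
We normalize $\sH_D(x)=\prod_v|x|_v$ to be the size of $x$, and put
$$
\sR(w)=\sH_D(x)\,\|\sQ\|\,\|\sQ^{-1}\|,\qquad \Phi_R(w)=\Phi(w)\,\chi(\sR(w)/R).
$$
Here $\chi$ is a nonincreasing Lipschitz function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For rational $w$ with $\Phi(w)\ne0$, reduction theory gives
\begin{equation}\label{eqn:R}
\sR(w)\asymp\sH_D(x)(\nu_n/\nu_1)^2 .
\end{equation}
Let $\tau^{\cL}_z$ be the Tamagawa measure on $Y_z^\circ(\A)$ for the metric pulled back from $\cL$. Put
$$
c_R=\alpha(Y)\sum_{z\in Z(\Q)}\int_{Y_z^\circ(\A)}\Phi_R\rd\tau_z^{\cL}.
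$$

\begin{prop}\label{prop:truncated}
There are $C,\delta>0$ such that, for every thin set $\cE$ and all $R,T\ge2$,
$$
\sN_R(T):=\sum_{\substack{w\in\cY^\circ(\Q)\\ x\notin\cE,\ \sH(x)\le T}}\Phi_R(w)=c_R\,T+O_{\cE}(R^CT^{1-\delta}).
$$
The exponents do not depend on $\cE$.
\end{prop}

\begin{proof}
Let $z\in Z(\Q)$ and $w\in Y_z^\circ(\A)$ satisfy $\Phi_R(w)\ne0$. With respect to the trivialization of $\det\cW$, the determinant of the basis is a function of $z$, and hence is rational. By the product formula, $(\det\sQ)^{\pm1}\preccurlyeq1$. It follows that $\|\sQ^{\pm1}\|\preccurlyeq1$, so that $|w|\preccurlyeq1$ and $|z|\preccurlyeq1$. Thus only $\preccurlyeq1$ points $z$ occur. We fix $z$, and we also fix the integer $e=\prod_p|x|_p\le2R$.

For $p\nmid em_z$, the conditions on $y\in Y_z(\Q_p)$ say precisely that $y$ reduces into $Y_z^\circ$. The local factors of $\sH$ and $\sH_0$ then agree. At the remaining places we use the polynomial bounds of Section~\ref{sect:heights}. The conditions and weights there define a function $f$ on $Y_z(\A)$ of complexity $\preccurlyeq1$. On its support, let $\rho$ be the product over these places of the ratios of the two metrics. We extend $\rho$ to $Y_z(\A)$ so that $\rho^{\pm1}$ have complexity $\preccurlyeq1$.

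First let $\cE$ be empty. The contribution of $(z,e)$ is
$$
\sum_{\rho(y)\sH_0(y)\le T}f(y)\sum_{m\mid b(y)}\mu(m).
$$
Fix a small $\theta>0$ and restrict the inner sum to $m\le T^\theta$. This affects only points with $b(y)>T^\theta$. By the divisor bound, it changes their weights by $\preccurlyeq T^\epsilon$, for any $\epsilon>0$. By Lemma~\ref{lem:gcd} the total error is acceptable.

To each $m\le T^\theta$ we apply Theorem~\ref{thm:flag}. If $\theta$ is small enough, the sum of the errors is $\preccurlyeq T^{1-\delta}$. By \eqref{eqn:free}, the condition $m\mid b(y)$ has relative measure $O(m^{-3/2})$. Completing the sum of the main terms therefore costs $\preccurlyeq T^{1-\theta/2}$. The completed sum is the contribution of $(z,e)$ to $c_RT$.

It remains to bound the number of points of $Y_z^\circ(\Q)$ above $\cE$. It suffices to consider one proper closed subset, or one geometrically irreducible cover of degree $\ge2$. The fibers of $Y_z^\circ\to X^\circ$ are geometrically connected, so pullback preserves the geometric monodromy of the cover.

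Now use the Lang--Weil and Chebotarev theorems, as in \cite[Section 3.6]{Serre}. We obtain a number field $k$ and $\kappa<1$, depending only on $\cE$, with the following property. For all large $p\nmid m_z$ which split completely in $k$, the points in question reduce into a subset of $Y_z(\F_p)$ of density $\le\kappa$. Corollary~\ref{coro:sieve} gives the required bound, with exponents independent of $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C,\delta$ be as in Proposition~\ref{prop:truncated}, and put $\theta=\delta/4C$. Let $\cE$ be the thin set given by Proposition~\ref{prop:degenerate} for $\theta/2$. Write $\sN(T)$ for the counting function in the theorem. By \eqref{eqn:unity}, \eqref{eqn:R} and these two propositions, there is $\eta>0$ such that
$$
\sN(T)=\sN_R(T)+O(T^{1-\eta})=c_R\,T+O(T^{1-\eta}),\qquad T^\theta\le R\le T^{2\theta}.
$$
Comparing the two ends of this range, we find that $c_{R^2}-c_R\ll R^{-\eta/\theta}$. The nondecreasing function $c_R$ thus has a finite limit $c$, and $c-c_R\ll R^{-\eta/\theta}$. Consequently,
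$$
\sN(T)=c\,T+O(T^{1-\eta}).
$$

We compute $c$ by monotone convergence. The measure $\tau^{\cL}_\sigma$ on $Y_\sigma^\circ(\A)$ is invariant under $H_\sigma(\A)$, and its quotient by the Tamagawa measure of $H_\sigma$ is $\tau$. Unfolding by means of \eqref{eqn:orbits} and \eqref{eqn:unity}, we obtain
\begin{align*}
c&=\alpha(Y)\sum_\sigma\ \sum_{\gamma\in\GL_n(\Q)/H_\sigma(\Q)}\int_{Y^\circ_\sigma(\A)}\Phi(\gamma w)\rd\tau_\sigma^{\cL}(w)\\
&=\alpha(Y)\sum_\sigma\tau_\sigma^{\cL}\big(H_\sigma(\Q)\backslash Y_\sigma^\circ(\A)\big)\\
&=\alpha(Y)\sum_\sigma\tau(H_\sigma)\cdot\tau\big(\pi_\sigma(Y_\sigma^\circ(\A))\big).
\end{align*}
The trivial class makes a positive contribution. By Lemmas~\ref{lem:brauer} and~\ref{lem:pic},
$$
c=\alpha(Y)\cdot\#\Pic(H)\cdot\tau\big(X^\circ(\A)^{\Br}\big)=c(\cL),
$$
as claimed.
\end{proof}

\end{document}
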